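# Optimal cavity-mediated entanglement in levitated optomechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherent scattering into an optical cavity couples levitated nanoparticles over long distances, at rates that have reached 0.24 times the mechanical frequency. The ability of this interaction to entangle has so far been assessed one protocol at a time. Here, we optimize over all protocols within the standard linearized model. The answer depends only on the recoil-limited cooperativity $C$ and on the efficiency $\eta$ of homodyne detection of the cavity output. Without detection, distillable entanglement can be generated if and only if $C>4$, even with arbitrary drives, non-Gaussian states and local feedback. Above this threshold, the supremum of the logarithmic negativity over Gaussian protocols is $\log_2[(\sqrt{1+2C}-1)/2]$. We give both results in closed form for every $\eta$, and construct a sequence of tweezer pulses that approaches the optimum from any thermal state. For the cavity in which the interaction was first observed, the limit without detection is about one ebit for transverse motion. The more strongly coupled longitudinal motion is nominally below threshold.

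## Introduction

Entangling the motion of two levitated nanoparticles would extend quantum experiments to separate, freely suspended solids. Single particles have been cooled to the ground state [1] and entangled with light [2]. Two particles can be coupled by the light they scatter [3], but in free space the accompanying photon recoil prevents far-field optical binding from entangling them [4]. Vijayan *et al.* showed that a cavity mediates a tunable long-range interaction, with a coupling of up to $G/\Omega=0.238$ [5]. Dark modes of such a pair have since been observed [6]. Proposed routes to entanglement include cooling of Bogoliubov modes [7,8], photon counting [9], parametric modulation [10] and feedback [11]. Most recently, drive and feedback have been optimized together numerically, without a guarantee of global optimality [12]. These works do not determine how good a cavity must be, or how much entanglement a given cavity can produce.

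Here, we answer both questions exactly for a cavity whose output is discarded or measured by homodyne detection. We derive bounds that hold for all time-dependent drives, with no adiabatic, weak-coupling or mechanical rotating-wave approximation. We then give a protocol that saturates them.

The closest general results are the noise inequalities of Kafri and Taylor [13] and their multimode extension by Li, Miki and Chen [14]. They guarantee separability when white force noise on both sides of a cut outweighs an instantaneous coupling. A cavity with vacuum losses does not supply noise of that form. The inequalities therefore apply only after the cavity has been eliminated adiabatically, which leaves open whether resolved sidebands or fast drives can do better. They also do not bound the amount of entanglement above threshold. We keep the cavity as a dynamical system and bound both the onset and the amount.

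## Theoretical setup

We use the coherent-scattering model of Refs. [5,15], with $\hbar=1$. The particles are divided into two groups $j=1,2$, each of which may be a single particle. Mechanical mode $\alpha$ has position $X_\alpha=b_\alpha+b_\alpha^\dagger$ and momentum $P_\alpha$, with $[X_\alpha,P_\alpha]=i$. The cavity mode $c$ has linewidth $\kappa$ and detuning $\Delta=\omega_{\rm cav}-\omega_{\rm tw}$. The state obeys

$$
\dot\rho=-i[\Delta c^\dagger c+c^\dagger A+A^\dagger c,\rho]+\kappa\mathcal D[c]\rho+\sum_\alpha\Gamma_\alpha\mathcal D[X_\alpha]\rho+(\mathcal L_1+\mathcal L_2)\rho. \tag{1}
$$

Here $A=A_1+A_2$, $A_j=\sum_{\alpha\in j}g_\alpha X_\alpha$, and $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The Lindblad generator $\mathcal L_j$ acts on group $j$ alone and contains the traps, local control and any further local noise. A classical drive of the cavity only displaces $c$ and is omitted. As in Ref. [5], the particles are far enough apart that direct interactions are negligible.

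The light that produces the complex coupling $g_\alpha$ also produces the recoil heating $\Gamma_\alpha$. We express this as

$$
\sum_{\alpha\in j}\frac{4|g_\alpha(t)|^2}{\kappa\,\Gamma_\alpha(t)}\le C\qquad\text{for } j=1,2\text{ and all }t. \tag{2}
$$

For a dipolar particle, the cooperativity $C$ is fixed by geometry and finesse, independently of tweezer power and particle size [16]. The rate $\Gamma_\alpha$ counts undetected free-space photons. Light collected from one group alone is treated as a local measurement.

A fraction $\eta\in[0,1]$ of the cavity decay is monitored by homodyne detection. The cavity starts in a coherent state, and the two groups start in a separable state.

A *protocol* is any time dependence of $\Delta$, $g_\alpha$, $\Gamma_\alpha$, $\mathcal L_j$ and the local-oscillator phase that respects Eq. (2). It may use local ancillas, local measurements and classical communication, and every setting may depend on earlier outcomes. It is *Gaussian* if its initial state, ancillas and local operations are Gaussian.

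## Threshold for cavity-mediated entanglement

Our first result concerns the cooperativity

$$
C_{\rm th}(\eta)=\begin{cases}4(1-2\eta), & \eta\le 1/4,\\[2pt] 1/(2\eta), & \eta\ge 1/4.\end{cases} \tag{3}
$$

*If $C\le C_{\rm th}(\eta)$, the state of the two groups has a positive partial transpose at all times, for every protocol and every measurement record.*

The groups then share no distillable entanglement [17], and a two-mode Gaussian state is separable [18]. The pulse sequence below entangles two particles for every $C>C_{\rm th}$, so the threshold is exact.

The proof is given in the Supplementary. We describe the cavity by a phase-space variable and transpose one group. The vacuum noise of the cavity and the recoil noise of the particles then combine with the interaction into a stochastic evolution that preserves positivity. The argument joins two known tools: partial transposition of a generator [19], and hybrid classical–quantum master equations with their trade-off between diffusion and decoherence [20].

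## Cooperativity-dependence of entanglement

For a Gaussian state, let $\tilde\nu$ be the smallest symplectic eigenvalue of the partially transposed covariance matrix, normalized to 1 for the vacuum. For two modes, the logarithmic negativity is $E_N=\max(0,-\log_2\tilde\nu)$ [21]. With $\zeta=|1-2\eta|$, define

$$
\nu_*=\begin{cases}\dfrac{\zeta+\sqrt{1+2(1-\eta)C}}{C+2\eta}, & C\zeta^2\ge2\eta,\\[10pt] \dfrac{1}{\sqrt{2\eta C}}, & C\zeta^2\le2\eta.\end{cases} \tag{4}
$$

We have $\nu_*<1$ exactly when $C>C_{\rm th}$. Our second result is the following.

*Every Gaussian protocol obeys $\tilde\nu\ge\min(1,\nu_*)$, at all times and for every measurement record.*

Hence $E_N\le\max(0,-\log_2\nu_*)$ for any pair of modes taken from different groups. Because the trace norm is convex, this also holds after averaging or post-selecting over records. Without detection, and for $C\ge4$, the limit is

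$$
E_N^{\max}=\log_2\frac{\sqrt{1+2C}-1}{2}. \tag{5}
$$

With perfect detection and $C\ge2$, it rises to $\log_2(1+C/2)$. The corresponding scalings $\nu_*\propto C^{-1/2}$ and $\nu_*\propto C^{-1}$ are familiar from particular schemes in optomechanics and cavity QED [7,22]. Equation (4) gives the optimum over all Gaussian protocols at every $C$ and $\eta$.

The standard measurement-free scheme is cooling of two Bogoliubov modes [7,8]. In its ideal weak-coupling form and under the same recoil constraint, it reaches $\tilde\nu=2\sqrt{C+1}/C$ and requires $C>2+2\sqrt2\approx4.83$ (see Supplementary). The optimum has a lower threshold. At large $C$ it yields half an ebit more, or equivalently the same entanglement at half the cooperativity.

## Saturating the limit with pulsed tweezers

Consider two identical particles, each with one coupled mode and with $4g^2/(\kappa\Gamma)=C$. Their trap frequency at full power is $\Omega$. The protocol has three steps.

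1. Both tweezers are switched on for a time $\tau$, with $\kappa^{-1}\ll\tau\ll\Omega^{-1}$.
2. If $\eta>0$, each particle receives a momentum kick proportional to the homodyne signal from that pulse.
3. The particles fly freely for a time $T$. The sequence then repeats with the optical phase of the second tweezer advanced by $\pi$.

No other light is used, so all recoil is accounted for. The sequence combines parametric modulation of the coupling [10] with pulsed optomechanics [23].

The phase flips make the common mode and the differential mode couple to the cavity in turn. Both are parametrically squeezed, in different quadratures. In the Supplementary we solve this evolution in the short-pulse limit, for any coupling strength, and give $\Delta$, $T$ and the feedback gain explicitly. After $n$ pulses,

$$
\tilde\nu_n\le\nu_\infty+K\Lambda^{-2n},\qquad\Lambda>1, \tag{6}
$$

where only the constant $K$ depends on the initial state. This gives our third result.

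*For every $C>C_{\rm th}(\eta)$ and every initial thermal state, the pulse sequence prepares unconditional states with $\tilde\nu$ arbitrarily close to $\nu_*$.*

Neither ground-state cooling nor resolved sidebands are needed. For $\eta=0$ the optimal settings take a simple form. With $r=(1+2C)^{-1/4}$,

$$
\Delta=-\frac{\kappa}{2r},\qquad \Lambda-\frac1\Lambda=\frac{8r|G|}{(1+r^2)\Omega+4r^2|G|}, \tag{7}
$$

where $G=2g^2\Delta/(\Delta^2+\kappa^2/4)$ is the particle–particle coupling of Ref. [5] for $\Omega\ll\kappa$. The ratio $G/\Omega$ therefore sets the number of pulses required, while $C$ sets the final entanglement.

## Choice of modes and extension to arrays

For the cavity of Ref. [5] in the recoil-limited regime, we estimate $C_y=12\pm2$ for motion along the cavity axis and $C_z=3.5\pm0.7$ for motion along the tweezer axis (see Supplementary). Table 1 lists the resulting limits.

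| | Bogoliubov cooling | Optimum, $\eta=0$ | $\eta=1/4$ | $\eta=1/2$ | $\eta=1$ |
|---|---|---|---|---|---|
| $C=3.5$ ($z$ modes) | 0 | 0 | 0.42 | 0.90 | 1.46 |
| $C=12$ ($y$ modes) | 0.73 | 1 | 1.36 | 1.79 | 2.81 |

**Table 1.** Largest logarithmic negativity in ebits, evaluated from Eqs. (4) and (S17).

The $z$ modes showed the largest $G/\Omega$. At the nominal parameters, however, no protocol that couples only these modes to the cavity can generate negativity without detection. An efficiency above about 7% removes this obstacle. The $y$ modes are well above threshold.

Arrays offer another route. With $m$ identical particles in each group, the collective mode has coupling $\sqrt m\,g$ and recoil rate $\Gamma$. The bounds and the pulse sequence both apply with $C$ replaced by $mC$, so the exact threshold per particle is $C_{\rm th}/m$.

Moreover, a pair occupies the cavity only for a fraction $\tau/T\to0$ of the time. Pulse trains of different pairs can be interleaved, with gaps long enough for the field to decay. A single cavity mode can thus bring any fixed set of disjoint pairs to the optimum in parallel.

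## Conclusion and outlook

We have determined when the cavity-mediated interaction between levitated particles can generate distillable entanglement, and how much entanglement Gaussian control can produce. Both limits are reached by switching the power and phase of the trapping light, together with linear feedback when the output is detected.

The results are theoretical and rest on the linearized model of Eq. (1). The optimal state is transient, and its anti-squeezed quadratures grow with each pulse. Trap nonlinearity will therefore limit the number of pulses, which makes pre-cooling useful in practice. Gas heating must also be small compared with the time-averaged recoil, which requires much lower pressures than those used in Ref. [5]. For groups of unequal cooperativity the bounds hold with the larger value, but we do not claim that they are tight.

Exceeding the limits requires a resource outside our setting, such as photon counting at the cavity output [9], a joint measurement of the free-space light from both groups, or squeezed input fields [24]. Above threshold, non-Gaussian local operations are not constrained by Eq. (4). Cavities that suppress recoil [25] would raise $C$ itself.

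*Data availability:* No experiments or simulations were performed. All numbers follow from the formulas given here and the parameters published in Ref. [5].

---

# Supplementary materials

## Ingredients common to both bounds

For any complex numbers $f_\alpha$, let $F_j^2=\sum_{\alpha\in j}\Gamma_\alpha|f_\alpha|^2$. Equation (2) and the Cauchy–Schwarz inequality give

$$
\Big|\sum_{\alpha\in j}g_\alpha f_\alpha\Big|\le\tfrac12\sqrt{\kappa C}\,F_j,\qquad \Big|\sum_{\alpha\in j}g_\alpha^* f_\alpha\Big|\le\tfrac12\sqrt{\kappa C}\,F_j. \tag{S1}
$$

Both bounds involve the function

$$
h(\lambda)=2(1+\lambda)[1-\eta(1+\lambda)]=2(1-\eta)+2(1-2\eta)\lambda-2\eta\lambda^2 .
$$

Its maximum over $|\lambda|\le\nu$ is

$$
H(\nu)=\begin{cases}2(1-\eta)+2\zeta\nu-2\eta\nu^2, & 2\eta\nu\le\zeta,\\ 1/(2\eta), & 2\eta\nu\ge\zeta.\end{cases} \tag{S2}
$$

The ratio $H(\nu)/\nu^2$ is continuous and decreases strictly from $\infty$ to $0$. The equation $H(\nu)=C\nu^2$ therefore has one positive root. Solving it with $\zeta^2+4\eta(1-\eta)=1$ gives $\nu_*$ of Eq. (4). It follows that $H(\nu)\ge C\nu^2$ for all $\nu\le\nu_*$. Since $H(1)=C_{\rm th}$, we also have $\nu_*<1$ exactly when $C>C_{\rm th}$.

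The local-oscillator phase can be set to zero by rotating $c$, which changes only $\Delta$ and the phases of the $g_\alpha$.

Each proof exhibits a property of the conditional state that survives local operations and any interval of evolution with predetermined settings. Adaptive protocols follow by concatenating arbitrarily short intervals. As is customary for bosonic master equations, we take the evolution to be well posed, so that the Trotter product formula applies.

## Derivation of the threshold

Suppose $C\le C_{\rm th}$. Choose the $\lambda\in[-\frac12,1]$ for which $h(\lambda)=H(1)$, so that $h(\lambda)\ge C$. Set $w=(1+\lambda)/2$ and $\bar w=1-w$. We represent the cavity by the ordered quasiprobability [26]

$$
Q(z)=\frac1{\pi^2}\int d^2\beta\;e^{\beta^*z-\beta z^*-\lambda|\beta|^2/2}\;{\rm Tr}_c\big[\rho\,e^{\beta c^\dagger-\beta^*c}\big].
$$

This is an operator on the two groups, and $\int Q\,d^2z$ is their reduced state. With $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial z^*$, the standard correspondences are

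$$
c\rho\to(z+w\bar\partial)Q,\quad c^\dagger\rho\to(z^*-\bar w\partial)Q,\quad \rho c^\dagger\to(z^*+w\partial)Q,\quad \rho c\to(z-\bar w\bar\partial)Q .
$$

Let $R(z)$ be the partial transpose of $Q(z)$ on group 2, taken in the position basis. We show that $R(z)\ge0$ at all times. Integration over $z$ then proves the claim.

Initially, $R$ is a positive Gaussian times a positive operator. A local Kraus operator $K_1\otimes K_2$ acts on $R(z)$ as $K_1\otimes K_2^*$ and preserves positivity. It remains to treat the continuous evolution.

**Cavity terms.** Detuning and damping give a drift in $z$ and the diffusion $\kappa w\,\partial\bar\partial$. For the unnormalized conditional state, homodyne detection adds $\sqrt{\eta\kappa}\,(c\rho+\rho c^\dagger)\,dY$ to $d\rho$, where $Y$ is the record [27]. Writing $z=z'+iz''$, this term becomes $\mathcal BR\,dY$ with

$$
\mathcal B=\sqrt{\eta\kappa}\,(2z'+w\,\partial_{z'}).
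$$

In Stratonovich form it reads $\mathcal BR\circ dY-\frac12\mathcal B^2R\,dt$. The second derivatives then add up to

$$
\kappa w\,\partial\bar\partial-\tfrac12\eta\kappa w^2\partial_{z'}^2=D\,\partial\bar\partial+\tfrac12\eta\kappa w^2\partial_{z''}^2,\qquad D=\kappa w(1-2\eta w)=\frac{\kappa h}{4}. \tag{S3}
$$

**Interaction terms.** The coupling contributes to $\dot Q$ the terms

$$
-i[z^*A+zA^\dagger,Q]+i\,\partial(\bar wAQ+wQA)-i\,\bar\partial(wA^\dagger Q+\bar wQA^\dagger).
$$

Partial transposition moves $A_2$ and $A_2^\dagger$ to the other side of the state. The commutator remains a commutator, now with the Hermitian operator $z^*(A_1-A_2)+{\rm H.c.}$ The derivative terms become

$$
\mathcal IR=-\sqrt D\,\partial(NR+RM^\dagger)-\sqrt D\,\bar\partial(MR+RN^\dagger),
$$

$$
M=\frac{i}{\sqrt D}\,(wA_1^\dagger+\bar wA_2^\dagger),\qquad N=-\frac{i}{\sqrt D}\,(\bar wA_1+wA_2). \tag{S4}
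$$

**Positivity.** The generator of $R$ is the sum of four parts, each of which preserves positivity.

(i) The first part consists of drifts in $z$, multiplication by real functions of $z$, diffusion along $z''$, and $\mathcal B\circ dY$. These transport $R$, rescale it by positive factors, or average it.

(ii) The second consists of the commutator and the partially transposed $\mathcal L_1+\mathcal L_2$. At each $z$ they form a Lindblad generator.

(iii) The third is $D\,\partial\bar\partial+\mathcal I+\mathcal D[M]+\mathcal D[N]$. Let $B_t$ be a complex Wiener process with $dB\,dB^*=dt$ and $dB^2=0$, and let

$$
dK_t=\big[M\,dB+N\,dB^*-\tfrac12(M^\dagger M+N^\dagger N)\,dt\big]K_t,\qquad K_0=1 .
$$

By Itô's rule,

$$
R_t(z)=\mathbb E\big[K_t\,R_0(z-\sqrt D\,B_t)\,K_t^\dagger\big] \tag{S5}
$$

evolves with exactly this generator. The random shift gives $D\,\partial\bar\partial$, the operator $K_t$ gives the two dissipators, and their cross terms give $\mathcal I$. Equation (S5) is positive whenever $R_0$ is.

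(iv) The remainder is $\sum_\alpha\Gamma_\alpha\mathcal D[X_\alpha]-\mathcal D[M]-\mathcal D[N]$. It is a Lindblad generator if its coefficient matrix in the basis $X_\alpha$ is positive semidefinite. By Eq. (S1), the quadratic form of this matrix on a vector $f$ is at least

$$
F_1^2+F_2^2-\frac{\kappa C}{4D}\Big[(wF_1+\bar wF_2)^2+(\bar wF_1+wF_2)^2\Big]\ge\Big(1-\frac Ch\Big)(F_1^2+F_2^2)\ge0 ,
$$

where we used the convexity of the square.

By the product formula, the full evolution preserves $R\ge0$. This proves the first result.

## Derivation of the Gaussian bound

Consider operators $O=O_1+O_2+pc+qc^\dagger$, where $O_j$ is a complex linear combination of the quadratures of group $j$ and its ancillas. Define

$$
{\rm Var}\,O=\tfrac12\langle\{\delta O,\delta O^\dagger\}\rangle,\qquad s_j=[O_j,O_j^\dagger]\in\mathbb R ,
$$

with $\delta O=O-\langle O\rangle$. Partial transposition reverses the sign of $s_2$. By Williamson's theorem, $\tilde\nu$ is the largest number such that

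$$
{\rm Var}(O_1+O_2)\ge\frac{\tilde\nu}{2}\,|s_1-s_2|\qquad\text{for all }O_1,O_2 . \tag{S6}
$$

Set $\nu=\min(1,\nu_*)$, and choose $|\lambda|\le\nu$ with $h(\lambda)\ge C\nu^2$. We show that the conditional state always satisfies

$$
\Phi\equiv{\rm Var}\,O+\frac\lambda2\big(|p|^2+|q|^2\big)-\frac\nu2(s_1-s_2)\ge0\qquad\text{for all }O. \tag{S7}
$$

Applying this to $O$ and $O^\dagger$ with $p=q=0$ gives $\tilde\nu\ge\nu$.

**Initial state and local operations.** Equation (S7) holds initially. The separable state of the groups has $\tilde\nu\ge1$, the cavity contributes $(|p|^2+|q|^2)/2$ to the variance, and $\lambda\ge-1$. It is preserved by each of the following operations.

- *Adding a local ancilla.* Its part of $O$ obeys ${\rm Var}\,O_{\rm anc}\ge\frac12|[O_{\rm anc},O_{\rm anc}^\dagger]|$, and $\nu\le1$.
- *Applying a local Gaussian unitary or discarding a mode.* These map the admissible $O_j$ into themselves and preserve $s_j$.
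- *Measuring a local quadrature $x$.* The conditional variance of an operator on the remaining modes is $\min_u{\rm Var}(O+ux)$, and adding $ux$ does not change $s_j$.

All local Gaussian operations, including dissipation, are composed of these or are limits of such compositions. Displacements, and hence feedback forces, do not change conditional variances.

**Continuous evolution.** Take an interval $[0,t_f]$ with local quadratic Hamiltonians $H_j$. The Langevin equation of the cavity is

$$
\dot c=-(\kappa/2+i\Delta)c-iA-\sqrt{\eta\kappa}\,c_d-\sqrt{(1-\eta)\kappa}\,c_l ,
$$

with vacuum inputs $c_d$ and $c_l$, and detected field $c_{\rm out}=c_d+\sqrt{\eta\kappa}\,c$. Recoil is generated by the Hamiltonian $\sum_\alpha\sqrt{\Gamma_\alpha}\,\xi_\alpha X_\alpha$, with independent white noises $\xi_\alpha$ of unit strength.

The final quadratures and the record are jointly Gaussian. The conditional variance of $O$ at $t_f$ is therefore the infimum, over complex filters $u(t)$, of the unconditional variance of $Z(t_f)$, where

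$$
Z(t)=O(t)+\int_0^t u\,(c_{\rm out}+c_{\rm out}^\dagger)\,dt' .
$$

Fix $u$ and the final operator. Define

$$
f_\alpha=i[X_\alpha,O],\qquad a_j=\sum_{\alpha\in j}g_\alpha^*f_\alpha,\qquad \tilde a_j=\sum_{\alpha\in j}g_\alpha f_\alpha .
$$

Let the coefficients of $O$ evolve backwards from $t_f$ according to the linear equations

$$
\begin{aligned}
\dot p&=(\kappa/2+i\Delta)p-a_1-a_2-\sqrt{\eta\kappa}\,u,\\
\dot q&=(\kappa/2-i\Delta)q-\tilde a_1-\tilde a_2-\sqrt{\eta\kappa}\,u,\\
\partial_tO_j&=-i[H_j,O_j]+ipA_j-iqA_j^\dagger .
\end{aligned} \tag{S8}
$$

These cancel all system operators in $\dot Z$ and leave only input noise. Consequently,

$$
\frac{d}{dt}{\rm Var}\,Z=F_1^2+F_2^2+\tfrac12|u-\sqrt{\eta\kappa}\,p|^2+\tfrac12|u-\sqrt{\eta\kappa}\,q|^2+\tfrac12(1-\eta)\kappa\big(|p|^2+|q|^2\big).
$$

The last line of Eq. (S8) gives $\dot s_j=2\,{\rm Re}(a_j^*p-\tilde a_j^*q)$.

Let $\Phi(t)$ be the expression in Eq. (S7) with ${\rm Var}\,Z$ in place of ${\rm Var}\,O$. Collecting terms and completing the squares in $u$, we obtain

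$$
\begin{aligned}
\dot\Phi={}&F_1^2+F_2^2+\frac{\kappa h}{4}\big(|p|^2+|q|^2\big)+\tfrac12\big|u-(1+\lambda)\sqrt{\eta\kappa}\,p\big|^2+\tfrac12\big|u-(1+\lambda)\sqrt{\eta\kappa}\,q\big|^2\\
&-(\nu+\lambda)\,{\rm Re}\big(a_1^*p+\tilde a_2^*q\big)+(\nu-\lambda)\,{\rm Re}\big(a_2^*p+\tilde a_1^*q\big).
\end{aligned} \tag{S9}
$$

Now set $\mathcal P=\frac12\nu\sqrt{\kappa C}\,|p|$, $\mathcal Q=\frac12\nu\sqrt{\kappa C}\,|q|$ and $\sigma=(\nu+\lambda)/(2\nu)\in[0,1]$. Using $h\ge C\nu^2$ and Eq. (S1),

$$
\dot\Phi\ge\sigma\big[(F_1-\mathcal P)^2+(F_2-\mathcal Q)^2\big]+(1-\sigma)\big[(F_2-\mathcal P)^2+(F_1-\mathcal Q)^2\big]\ge0 . \tag{S10}
$$

Thus $\Phi(t_f)\ge\Phi(0)\ge0$ for every filter $u$. The conditional state at $t_f$ obeys Eq. (S7), which proves the second result.

**Several cavity modes.** Both results extend to independently damped and monitored modes $c_m$, if the left side of Eq. (2) is also summed over $m$. Equation (S1) becomes $\sum_m|a_{jm}|^2/\kappa_m\le CF_j^2/4$, and likewise for $\tilde a_{jm}$. In step (iv) one sums over $m$ after using convexity. In Eq. (S10) one replaces $\kappa|p|^2$ by $\sum_m\kappa_m|p_m|^2$, does the same for $q$, and applies Cauchy–Schwarz over $m$.

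## Solution of the pulse sequence

Each particle has the Hamiltonian $\Omega P_j^2+\Omega X_j^2/4$ during a pulse and $\Omega P_j^2$ between pulses. In pulse $n$ we set $g_1=g$ and $g_2=(-1)^ng$, with $g$ real and $\Delta<0$. Let $X_\pm=(X_1\pm X_2)/\sqrt2$.

In even pulses, $X_+$ is *bright*: it couples to the cavity through $\sqrt2\,gX_+(c+c^\dagger)$. The mode $X_-$ is then *dark*. In odd pulses the roles are exchanged. A flight maps $X\to X+\mu P$, with $\mu=2\Omega T$.

**A single pulse.** Define

$$
y=\frac{\kappa^2}{\kappa^2+4\Delta^2},\quad \gamma=\frac{4g^2\tau}{\kappa},\quad \ell=\frac{\Omega\tau}{2},\quad d=\frac\gamma C,\quad W=2\gamma y,\quad J_0=2\gamma\sqrt{y(1-y)} .
$$

In the short-pulse limit the positions are constant during a pulse. The dark mode undergoes $P\to P-\ell X+\xi$, where the recoil kick $\xi$ has variance $d=\Gamma\tau$.

For the bright mode, we integrate the cavity equation over the pulse and drop the boundary terms, which vanish in relative size as $\kappa\tau\to\infty$. This gives

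$$
\int c\,dt=-\frac{i\sqrt2\,g\tau X+\sqrt{\kappa\tau}\,B_{\rm in}}{\kappa/2+i\Delta},
$$

where $B_{\rm in}$ is the normalized input mode of the pulse. The output mode is $B_{\rm out}=B_{\rm in}+\sqrt{\kappa/\tau}\int c\,dt$. Let $\vartheta=-\arg(\kappa/2+i\Delta)$, and write $-e^{i\vartheta}B_{\rm in}=(x_L+ip_L)/\sqrt2$. Then

$$
P\to P-(\ell+J_0)X-\sqrt{2W}\,x_L+\xi ,
$$

and $e^{-i\vartheta}B_{\rm out}$ has quadratures $x_L$ and $p_L-\sqrt{2W}X$. Homodyne detection at angle $\theta$ yields the signal

$$
\mathcal M=\sqrt\eta\,\big[x_L\sin\theta+(p_L-\sqrt{2W}X)\cos\theta\big]+\sqrt{1-\eta}\;v ,
$$

where $x_L$, $p_L$ and $v$ are uncorrelated and have variance $1/2$.

We apply the kick $P\to P+\chi\mathcal M$ to the bright mode, which is a local displacement of each particle. The gain and angle are fixed by $\chi\sqrt{2\eta W}\,(\cos\theta,\sin\theta)=(k,2\eta W)$, with $k\ge0$ a free parameter. The bright mode then undergoes $P\to P-(\ell+J)X+\xi_b$, where

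$$
J=J_0+k,\qquad d_b\equiv{\rm Var}\,\xi_b=d+(1-\eta)W+\frac{k^2}{4\eta W}. \tag{S11}
$$

For $\eta=0$ there is no feedback, so $J=J_0$ and $d_b=d+W$.

**The pulse train.** Set

$$
r=\sqrt{\frac d{d_b}},\qquad \mu=\frac{2(1+r^2)}{(1+r^2)\ell+r^2J},\qquad \delta=\frac{r\mu J}{1+r^2},\qquad \Lambda-\frac1\Lambda=\delta,\quad\Lambda>1. \tag{S12}
$$

The second relation fixes the flight time. It implies $2-\mu\ell=r\delta$ and $2-\mu(\ell+J)=-\delta/r$.

Just after pulse $n$, each of the two modes obeys

$$
X_n=X_{n-1}+\mu P_{n-1},\qquad P_n=P_{n-1}-\ell_nX_n+\xi_n ,
$$

with $\ell_n=\ell+J$ when the mode is bright and $\ell_n=\ell$ when it is dark. If a real sequence satisfies

$$
f_{n+1}+f_{n-1}=(2-\mu\ell_n)f_n , \tag{S13}
$$

then direct substitution shows that $U_n=f_nP_n+(f_n-f_{n+1})X_n/\mu$ obeys

$$
U_n=U_{n-1}+f_n\xi_n .
$$

Let $e_n$ be the sequence of period four with $(e_0,e_1,e_2,e_3)=(r,-1,-r,1)$. Since $e_{n-1}=-e_{n+1}$, the sequences

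$$
f_n^+=\Lambda^ne_n,\qquad f_n^-=\Lambda^ne_{n+1}
$$

solve Eq. (S13) for the $+$ and $-$ modes. In every pulse, $|f_n|=r\Lambda^n$ for the bright mode and $|f_n|=\Lambda^n$ for the dark mode.

We now test Eq. (S6) with $O=U_n^++iU_n^-$. If $V_0$ is its variance at $n=0$, then

$$
{\rm Var}\,O=V_0+(d+r^2d_b)\sum_{m=1}^n\Lambda^{2m}\le V_0+2d\,\frac{\Lambda^{2n+2}}{\Lambda^2-1}.
$$

The commutators give

$$
\frac{|s_1-s_2|}{2}=\frac{|f_{n+1}^+f_n^--f_n^+f_{n+1}^-|}{\mu}=\frac{(1+r^2)\Lambda^{2n+1}}{\mu}=rJ\,\frac{\Lambda^{2n+2}}{\Lambda^2-1}.
$$

The ratio of these expressions proves Eq. (6), with

$$
\nu_\infty=\frac{2\sqrt{d\,d_b}}{J},\qquad K=\frac{V_0\,(1-\Lambda^{-2})}{rJ}. \tag{S14}
$$

**Optimal settings.** Let $E=d+(1-\eta)W$ and choose $k=4\eta WE/J_0$. Then $J^2/d_b=J_0^2/E+4\eta W$, so that

$$
\frac1{\nu_\infty^2}=\frac{Cy\,(C+2\eta-\zeta^2Cy)}{1+2(1-\eta)Cy}. \tag{S15}
$$

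If $C\zeta^2\le2\eta$, letting $y\to1$ gives $\nu_\infty^{-2}\to2\eta C=\nu_*^{-2}$.

If $C\zeta^2>2\eta$, then $2\eta\nu_*<\zeta$ and $(C+2\eta)\nu_*^2=2(1-\eta)+2\zeta\nu_*$. We take $y=1/(C\zeta\nu_*)$. This value is smaller than 1, because

$$
C\zeta\nu_*^2-\nu_*=(\zeta-2\eta\nu_*)\big[2(1-\eta)+\zeta\nu_*\big]>0 .
$$

The numerator of Eq. (S15) equals $[2(1-\eta)+\zeta\nu_*]/(\zeta\nu_*^3)$, and its denominator equals $[2(1-\eta)+\zeta\nu_*]/(\zeta\nu_*)$. Hence $\nu_\infty=\nu_*$. For $\eta=0$ we have $J/\ell=4|G|/\Omega$, and these settings reduce to Eq. (7).

**The short-pulse limit.** In the variables $X/\sqrt\mu$ and $\sqrt\mu\,P$, the maps above depend on $g$, $\Omega$ and $\tau$ only through $\gamma/\ell=8g^2/(\kappa\Omega)$. This ratio is independent of tweezer power, because $g^2$ and $\Omega$ both scale as the square root of the power.

By lowering the power and lengthening the pulses, we can therefore take $\kappa\tau\to\infty$ and $\Omega\tau\to0$ in a given cavity while keeping the rescaled maps fixed. The neglected motion during a pulse is of order $\tau/T\propto(\Omega\tau)^2$. The equations are linear, so at fixed $n$ the covariance matrix generated by Eq. (1) converges to that generated by the maps. Choosing first $y$, then $n$, and finally the power and pulse length brings $\tilde\nu$ within any prescribed distance of $\nu_*$. This proves the third result.

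**Residual heating.** Suppose that a background heating rate $\Gamma_g$ acts at all times. During a flight, the momentum coefficient of $U$ interpolates linearly between $f_{n-1}$ and $f_n$. The added variance is therefore at most $(1+r^2)\Gamma_gT\Lambda^{2n}$ per cycle, compared with $2\Gamma\tau\Lambda^{2n}$ from the pulse. Since $r\le1$, Eq. (6) remains valid with $\nu_\infty$ multiplied by $1+\Gamma_gT/(\Gamma\tau)$.

## Comparison with Bogoliubov cooling

In the weak-coupling, resolved-sideband limit, cooling of two Bogoliubov modes [7,8] is described by the jump operators

$$
\frac2{\sqrt\kappa}\big(g_-b_1+g_+b_2^\dagger\big),\qquad \frac2{\sqrt\kappa}\big(g_-b_2+g_+b_1^\dagger\big).
$$

Each particle scatters one red and one blue tone, so its recoil rate is at least $\Gamma=4(g_-^2+g_+^2)/(\kappa C)$. For $O=b_1+b_2^\dagger$,

$$
\frac d{dt}{\rm Var}\,O=-\frac4\kappa(g_-^2-g_+^2)\,{\rm Var}\,O+\frac4\kappa(g_--g_+)^2+2\Gamma . \tag{S16}
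$$

The steady state is a symmetric two-mode squeezed thermal state, for which $\tilde\nu={\rm Var}\,O$. With $\tanh\varrho=g_+/g_-$,

$$
\tilde\nu=\Big(1+\frac2C\Big)\cosh2\varrho-\sinh2\varrho\ \ge\ \frac{2\sqrt{C+1}}{C}, \tag{S17}
$$

with equality at the best $\varrho$. Unlike the pulse sequence, this scheme produces a stationary state.

## Estimations of cooperativities

Consider a particle of polarizability $\alpha_p$ in an $x$-polarized tweezer of amplitude $E_0$ and wavenumber $k_0$. We restore $\hbar$ and write $c_0$ for the speed of light. At the best position in the standing wave, the coupling of the $y$ or $z$ mode with zero-point amplitude $x_{\rm zp}$ is [5]

$$
g^2=\frac{c_0k_0}{2\hbar\epsilon_0V_c}\,\frac{\alpha_p^2E_0^2}{4}\,k_0^2x_{\rm zp}^2,\qquad V_c=\frac{\pi W_c^2L_c}{4}.
$$

The free-space recoil rate is

$$
\Gamma=\phi\,\frac{k_0^3\alpha_p^2E_0^2}{12\pi\epsilon_0\hbar}\,k_0^2x_{\rm zp}^2 ,
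$$

with $\phi=2/5$ for $y$ and $\phi=7/5$ for $z$ [28]. The $z$ value neglects the Gouy phase, as does the coupling in Ref. [5]; including it would lower $C_z$. The cooperativity is therefore

$$
C=\frac{24\,c_0}{\phi\,\kappa\,k_0^2W_c^2L_c}. \tag{S18}
$$

Reference [5] reports $\kappa/2\pi=600$ kHz, $L_c=9.6$ mm, $W_c=(50\pm5)\,\mu$m and a wavelength of 1550 nm. These give $\phi C=4.8\pm1.0$, with the uncertainty dominated by the waist. Hence $C_y=12\pm2$ and $C_z=3.5\pm0.7$.
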